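\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Fuchs--Kim Criterion]{A Short Proof of the Fuchs--Kim Criterion in Inhomogeneous Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an irrational $\theta$ and a positive, non-increasing sequence $\psi(n)$, a theorem of Fuchs and Kim decides whether the inequality
\[
\|n\theta-s\|<\psi(n)
\]
has infinitely many solutions $n\in{\mathbb N}$ for almost all $s$. We give a short and elementary proof of the full theorem. The Denjoy--Koksma inequality and the quantitative Borel--Cantelli lemma of the original proof are replaced by a count of separated points in an arc. The same argument determines, up to absolute constants, the measure of the set of $s$ having a solution $n\geq N$.
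\end{abstract}

\maketitle

\section{Introduction and Results}

The subject of this note is the inequality
\begin{equation}\label{ineq}
\|n\theta-s\|<\psi(n),\qquad n\in{\mathbb N},
\end{equation}
in which $\theta$ is irrational, $s$ is real, $\psi(n)$ is a positive, non-increasing sequence, and $\|x\|$ is the distance from $x$ to ${\mathbb Z}$. We keep $\theta$ fixed and ask whether there are infinitely many solutions for Lebesgue almost all $s$.

The question goes back to Kurzweil \cite{Kurzweil}. He proved that the set of $s$ with infinitely many solutions has either zero or full measure, and that $\sum\psi(n)=\infty$ guarantees full measure for every $\psi$ precisely when $\theta$ is badly approximable. Other classes of $\theta$ and $\psi$ were later treated by Tseng \cite{Tseng} and D.~H.~Kim \cite{Kim}. The complete answer is the following theorem.

\begin{theorem}[Fuchs and Kim \cite{FK}]\label{main}
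Let $\theta$ be irrational, let $q_0,q_1,\ldots$ be the denominators of its principal convergents, and let $\psi(n)$ be positive and non-increasing. If the series
\begin{equation}\label{series}
\sum_{k=0}^{\infty}\ \sum_{n=q_k}^{q_{k+1}-1}\min(\psi(n),\|q_k\theta\|)
\end{equation}
converges, then \eqref{ineq} has only finitely many solutions for almost all $s\in{\mathbb R}$. If it diverges, then \eqref{ineq} has infinitely many solutions for almost all $s\in{\mathbb R}$.
\end{theorem}

Most of the work in \cite{FK} goes into the divergence part. There, arcs around the points $n\theta$ are grouped into sets according to the partial quotients of $\theta$, and the correlations of these sets are bounded with the Denjoy--Koksma inequality. This gives a variance estimate, to which a quantitative Borel--Cantelli lemma is applied. A telescoping argument then relates the measures of the sets to \eqref{series}.

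More recent work deals with matrices in place of $\theta$. T.~Kim \cite{TKim} obtained a sufficient condition for full measure by means of ubiquity. T.~Kim and Neckrasov \cite{KN} found an exact criterion by lattice point counting. It recovers Theorem \ref{main} under the additional hypothesis that $\psi(2^{j+1})\leq\varrho\,\psi(2^j)$ for some $\varrho<1$ and all large $j$. For arbitrary non-increasing $\psi$, the only earlier proof we know of is the one in \cite{FK}.

Our aim is to prove Theorem \ref{main} more simply. The idea is not to group the arcs at all. We show that, once their lengths have been suitably reduced, \emph{no arc is more than half covered by all the later arcs together} (Lemma \ref{half}). For a given arc, this takes a single convergent and the trivial bound for the number of separated points in an interval. No discrepancy estimate and no Borel--Cantelli lemma is needed, and all that we use about continued fractions is contained in \eqref{facts} below.

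Several ingredients are borrowed. The truncated sequence $h(n)$, the use of the separation of the points $n\theta$, and the comparison of a ball with the one $q_k$ steps before it are from \cite{FK}. Our convergence part applies this comparison to a whole tail instead of block by block, which removes the need to sum the boundary terms $q_k\psi(q_k)$. Obtaining positive measure by subtracting pairwise overlaps is a classical device, going back at least to Duffin and Schaeffer \cite{DS}; see also \cite{Harman}. The step from positive to full measure is Kurzweil's $0$-$1$ law, whose standard Fourier proof we include. Overlap estimates are combined with this law in \cite{KN} as well.

The note is organized as follows. Section \ref{proof} contains the entire proof of Theorem \ref{main}. In Section \ref{quant}, we record a quantitative statement which follows from the same two lemmas.

\section{Proof of the Main Theorem}\label{proof}

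We work on the circle ${\mathbb R}/{\mathbb Z}$ with Lebesgue measure $\mu$ and write $B(x,r)=\{y:\|y-x\|<r\}$. Put
\[
B_n:=B(n\theta,\psi(n)),\qquad U_N:=\bigcup_{n\geq N}B_n,\qquad W:=\bigcap_{N\geq 1}U_N.
\]
Then $W$ is the set of $s$ for which \eqref{ineq} has infinitely many solutions, and $\mu(U_N)$ decreases to $\mu(W)$. For $n\geq 1$, put
\[
d(n):=\min_{1\leq i\leq n}\|i\theta\|,\qquad h(n):=\min(\psi(n),d(n)).
\]
Both sequences are positive and non-increasing, and they tend to $0$. We need two textbook properties of convergents (see \cite[Chapter I]{Cassels}): if $q_k\leq n<q_{k+1}$, then
\begin{equation}\label{facts}
d(n)=\|q_k\theta\|\qquad\text{and}\qquad q_{k+1}\|q_k\theta\|\geq\frac12.
\end{equation}
By the first of these, the series \eqref{series} equals $\sum_{n\geq 1}h(n)$.

\subsection{Proof of the Convergence Part}
We add the balls of $U_N$ one at a time.

\begin{lemma}\label{upper}
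For every $N\geq 1$,
\[
\mu(U_N)\leq 2\psi(N)+2\sum_{j\geq 1}\min(\psi(N+j),d(j)).
\]
\end{lemma}

\begin{proof}
The first ball $B_N$ has measure at most $2\psi(N)$. Let $n=N+j$ with $j\geq 1$, and choose $1\leq i\leq j$ with $\|i\theta\|=d(j)$. The ball $B_{n-i}$ has already been added. Its radius is at least that of $B_n$, and the two centers are at distance $d(j)$. Hence $B_n$ contributes at most
\[
\mu(B_n\setminus B_{n-i})\leq\min(2\psi(n),d(j)).\qedhere
\]
\end{proof}

Suppose that $\sum h(n)<\infty$. In Lemma \ref{upper}, bound the $j$-th minimum by $\psi(N)$ if $j<N$ and by $h(j)$ if $j\geq N$. This gives
\begin{equation}\label{tail}
\mu(W)\leq 2N\psi(N)+2\sum_{j\geq N}h(j).
\end{equation}
Since $h$ is non-increasing and summable, $Nh(N)\to 0$. On the other hand, \eqref{facts} gives $Nd(N)\geq 1/4$ for $N=q_{k+1}-1$ with $k\geq 1$. So $h(N)=\psi(N)$ for all large $N$ of this form. Along these $N$, the right-hand side of \eqref{tail} tends to $0$, and therefore $\mu(W)=0$.\qed

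\subsection{Proof of the Divergence Part}
The key step is the following lemma.

\begin{lemma}\label{half}
Let $N\geq 0$, and let $g(N)\geq g(N+1)\geq\cdots\geq 0$ satisfy
\[
g(n)\leq\frac{d(n)}{18}\quad\text{for}\ n>N\qquad\text{and}\qquad\sum_{n\geq N}g(n)\leq\frac{1}{18}.
\]
Then the arcs $I_n:=B(n\theta,g(n)/2)$ satisfy
\[
\mu\Bigl(\bigcup_{n\geq N}I_n\Bigr)\geq\frac12\sum_{n\geq N}g(n).
\]
\end{lemma}

\begin{proof}
The sets $I_m\setminus\bigcup_{n>m}I_n$ are pairwise disjoint, so it is enough to show that the later arcs cover at most half of each $I_m$. Fix $m\geq N$ with $r:=g(m)>0$. A later arc $I_n$ can meet $I_m$ only if $n$ lies in
\[
R:=\{n>m:\|(n-m)\theta\|<r\}.
\]
Thus, it suffices to prove that $\sum_{n\in R}g(n)\leq r/2$.

Let $\eta$ be the largest value of the sequence $d$ which is less than $r$. By \eqref{facts}, there is an integer $q=q_{k+1}\geq 2$ with $d(q-1)=\eta$ and $1/q\leq 2\eta$. We make two observations.
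\begin{itemize}
\item[(i)] \emph{If $n\in R$, then $g(n)\leq\eta/18$.} Indeed, $d(n)\leq\|(n-m)\theta\|<r$, so $d(n)\leq\eta$ by the choice of $\eta$.
\item[(ii)] \emph{Among any $q$ consecutive integers, at most $3r/\eta$ lie in $R$.} Indeed, the corresponding points $n\theta$ are at least $d(q-1)=\eta$ apart and lie in an arc of length $2r$. So their number is at most $2r/\eta+1\leq 3r/\eta$.
\end{itemize}
Now cut the integers $n>m$ into the blocks $m+iq<n\leq m+(i+1)q$, where $i\geq 0$. In the block $i=0$ we use (i), and in the other blocks we use $g(n)\leq g(m+iq)$. By monotonicity,
\[
q\sum_{i\geq 1}g(m+iq)\leq\sum_{n>m}g(n)\leq\frac{1}{18}.
\]
Together with (ii), this yields
\[
\sum_{n\in R}g(n)\leq\frac{3r}{\eta}\Bigl(\frac{\eta}{18}+\sum_{i\geq 1}g(m+iq)\Bigr)
\leq\frac{3r}{\eta}\Bigl(\frac{\eta}{18}+\frac{1}{18q}\Bigr)
\leq\frac{3r}{\eta}\cdot\frac{3\eta}{18}=\frac r2.\qedhere
\]
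\end{proof}

Suppose that $\sum h(n)=\infty$. Given $N\geq 1$, choose $M$ with $S:=\sum_{n=N}^{M}h(n)\geq 1$. Lemma \ref{half} applies with $g(n)=h(n)/(18S)$ for $N\leq n\leq M$ and $g(n)=0$ for $n>M$. Since $I_n\subseteq B_n$, it gives $\mu(U_N)\geq 1/36$. As $N$ was arbitrary,
\[
\mu(W)\geq\frac{1}{36}.
\]

Finally, the monotonicity of $\psi$ gives $B_{n+1}-\theta\subseteq B_n$, and hence $W-\theta\subseteq W$. These two sets have the same measure, so $1_W(s+\theta)=1_W(s)$ for almost all $s$. The Fourier coefficients of $1_W$ therefore satisfy $c_\ell=e^{2\pi i\ell\theta}c_\ell$, and since $\theta$ is irrational, $c_\ell=0$ for $\ell\neq 0$. Thus $1_W$ is constant almost everywhere, and $\mu(W)=1$. Theorem \ref{main} is proved.\qed

\section{A Quantitative Version}\label{quant}

The set $U_N$ consists of those $s$ for which \eqref{ineq} has at least one solution $n\geq N$. The two lemmas above give the order of its measure, uniformly in $\theta$, $\psi$ and $N$.

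\begin{proposition}
For $N\geq 1$, let $S_N:=\psi(N)+\sum_{j\geq 1}\min(\psi(N+j),d(j))$, which may be infinite. Then
\[
\frac{1}{36}\min(1,S_N)\leq\mu(U_N)\leq 2\min(1,S_N).
\]
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{upper} and $\mu(U_N)\leq 1$. For the lower bound, consider the non-increasing sequence given by $a(0)=\psi(N)$ and $a(j)=\min(\psi(N+j),d(j))$ for $j\geq 1$. Fix $M\geq 0$ and put $S=\sum_{j=0}^{M}a(j)$. Apply Lemma \ref{half}, with starting index $0$, to
\[
g(j)=\frac{a(j)}{18\max(1,S)}\quad\text{for}\ 0\leq j\leq M,\qquad g(j)=0\quad\text{for}\ j>M.
\]
Since $I_j+N\theta\subseteq B_{N+j}$, we obtain $\mu(U_N)\geq\min(1,S)/36$. Now let $M\to\infty$.
\end{proof}

\end{document}
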